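\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dO}{\partial\Omega}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\clac}{cl_{ac}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary approach to Titchmarsh--Weyl theory]{An elementary approach to
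Titchmarsh--Weyl theory for Schr\"odinger operators on exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Behrndt and Rohleder which describes the
eigenvalues, the eigenspaces, and the continuous spectrum of a Schr\"odinger operator
on an exterior domain by means of the Dirichlet-to-Neumann map. It rests on one
resolvent formula and one weighted inequality, both obtained by integration by parts.
No unique continuation theorem is quoted and no auxiliary variable is introduced.
Their results on the absolutely continuous and the singular continuous spectrum are
recovered in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of H.~Weyl~\cite{W10} and E.\,C.~Titchmarsh~\cite{T62} the spectrum of
$-\frac{d^2}{dx^2}+q$ on a half-line has been studied through the function
$m(z)=f_z'(0)/f_z(0)$, where $f_z$ is a nontrivial square integrable solution of
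$-f''+qf=zf$. For the Dirichlet realization, $m$ is analytic precisely on the resolvent
set, and its behaviour near the real axis separates the eigenvalues from the continuous
spectrum; see~\cite{CE69}. J.~Behrndt and J.~Rohleder proved
in~\cite[Theorem~3.2]{BR16} that the same is true for the Dirichlet realization $A$ of
$-\Delta+q$ on an exterior domain in $\R^n$, with the Dirichlet-to-Neumann map $M(z)$
in the place of $m(z)$.

The purpose of this note is to give a simpler proof of that theorem and of its two
companions \cite[Theorems~3.4 and~3.5]{BR16}, under the same hypotheses. The difficulty
is to show that no part of $A$ is invisible from the boundary or, in the language of
extension theory, that the minimal operator is simple. In~\cite{BR16} this is expressed
as the density of the span of the solutions belonging to all nonreal $z$. It is proved,
following C.~B\"ar and A.~Strohmaier~\cite{BS01}, with an auxiliary operator on $\R^n$,
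Stone's formula, the semigroup generated by the square root of that operator, elliptic
regularity, and the unique continuation theorem \cite[Theorem~XIII.63]{RS78} in $n+1$
variables. The density is then linked to $M$ by an identity in three spectral
parameters, and unique continuation is invoked once more for the eigenfunctions.

Here we work with the invisible subspace itself. After a cutoff in energy, $A$ maps it
boundedly into itself. If a weighted estimate is maximized over the unit ball of this
subspace, then the term $Au$ can be absorbed just like the term $qu$. For this the
crudest Carleman inequality suffices, and we prove it in a few lines. The resulting
Proposition~\ref{prop:key} replaces the density theorem as well as both appeals to
unique continuation. The spectral statements are then read off from a single formula
for $M(z)$. For instance, $i\eta M(\lambda+i\eta)$ tends strongly to $\tau\tau^*$, where
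$\tau$ is the Neumann trace on $\ker(A-\lambda)$. Besides the selfadjointness of $A$, the
proof of the main result, Theorem~\ref{thm:main}, takes for granted only the trace
theorem, Green's identities, the spectral theorem, and the Stieltjes inversion formula.

Several ingredients are borrowed. Weighted inequalities as a tool for uniqueness are
due to T.~Carleman~\cite{C39}, and Lemma~\ref{lem:carleman} is a weak form of a classical
estimate, proved by standard devices; cf.~\cite[Section~17.2]{H85}
and~\cite[Section~3.1]{S14}. The formula for $M(z)$ is the usual representation of a
Weyl function, taken at a real base point; cf.~\cite{BL07,DM91}
and~\cite[Lemma~3.1]{BR16}. Unique continuation for spectral subspaces is commonly
obtained by adding a variable, as in~\cite{JL99,NTTV20}. Closer to our argument is the
work of A.~Klein~\cite{K13}, who stays in $n$ variables and treats $(A-\lambda)u$ as a
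small error on short energy intervals, using a quantitative unique continuation theorem.
Our contribution is the absorption argument in Proposition~\ref{prop:key}, for which we
know of no earlier source, and the short path from it to the theorems. We also mention
that the abstract results in \cite{BR15,BMN02} and \cite[Chapter~3]{BHS20} describe the
whole spectrum under a hypothesis of simplicity or local simplicity, which has to be
verified separately. For other aspects of multidimensional Titchmarsh--Weyl theory
see~\cite{AP04,BR12,BR20}.

\section{Preliminaries}

The setting is that of~\cite{BR16}. Thus $n\geq2$, the set $\Omega\subset\R^n$ is open,
and $\R^n\setminus\overline\Omega$ is a nonempty bounded set with $C^2$-boundary $\dO$;
connectedness is not assumed. The potential $q\in L^\infty(\Omega)$ is real valued, and
$\nu$ is the outer unit normal of $\Omega$. By the trace theorem, $u\mapsto u|_{\dO}$ maps
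$H^2(\Omega)$ onto the dense subspace $H^{3/2}(\dO)$ of $L^2(\dO)$, the map
$u\mapsto\partial_\nu u|_{\dO}$ is bounded from $H^2(\Omega)$ to $L^2(\dO)$, and if both
traces of $u\in H^2(\Omega)$ vanish then its extension by zero lies in $H^2(\R^n)$. The
\emph{Dirichlet operator}
\begin{equation}\label{eq:A}
 Au=-\Delta u+qu,\qquad \dom A=\{u\in H^2(\Omega):u|_{\dO}=0\},
\end{equation}
is selfadjoint in $L^2(\Omega)$; see, e.g., \cite{EE87,LM72}. Its spectral measure is
denoted by $E(\cdot)$.

Given $z\in\rho(A)$ and $g\in H^{3/2}(\dO)$, exactly one $u_z\in H^2(\Omega)$ satisfies
\begin{equation}\label{eq:bvp}
 -\Delta u_z+qu_z=zu_z,\qquad u_z|_{\dO}=g,
\end{equation}
namely $u_z=v-(A-z)^{-1}(-\Delta+q-z)v$ for any $v\in H^2(\Omega)$ with trace $g$.

\begin{definition}
The \emph{Dirichlet-to-Neumann map} at $z\in\rho(A)$ is the operator
\begin{equation}\label{eq:DN}
 M(z):H^{3/2}(\dO)\to L^2(\dO),\qquad M(z)g=\partial_\nu u_z|_{\dO}.
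\end{equation}
\end{definition}

Adding a real constant $c$ to $q$ turns $A$ into $A+c$ and $M(z)$ into $M(z-c)$, which
does not affect the theorems below. We therefore assume from now on that $q\geq1$, so
that $A\geq1$.

\begin{lemma}\label{lem:carleman}
For $0<r_1<r_2$ there is a constant $C=C(n,r_1,r_2)$ such that
\[
 s\,\big\||x|^{-s}f\big\|_{L^2(\R^n)}\leq C\,\big\||x|^{-s}\Delta f\big\|_{L^2(\R^n)}
\]
for all $s>0$ and all $f\in H^2(\R^n)$ with support in $\{r_1<|x|<r_2\}$.
\end{lemma}

\begin{proof}
By mollification we may take $f$ smooth. Write $x=e^t\omega$ with
$(t,\omega)\in\R\times S^{n-1}$, so that
$|x|^2\Delta=\partial_t^2+(n-2)\partial_t+\Delta_\omega$. The functions $v=|x|^{-s}f$ and
$h=|x|^{2-s}\Delta f$ satisfy
\[
 h=(2s+n-2)v_t+\big[v_{tt}+s(s+n-2)v+\Delta_\omega v\big].
\]
Take the real part of the inner product with $v_t$ in $L^2(\R\times S^{n-1})$. The
bracket contributes
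\[
 \frac12\iint\partial_t\big(|v_t|^2+s(s+n-2)|v|^2-|\nabla_\omega v|^2\big)\,dt\,d\omega=0.
\]
Hence $(2s+n-2)\|v_t\|^2=\Real(h,v_t)$, and so $2s\|v_t\|\leq\|h\|$. Moreover,
$v=\int_{\log r_1}^tv_t$ gives $\|v\|\leq\log(r_2/r_1)\|v_t\|$. The claim follows, since
$dx=|x|^n\,dt\,d\omega$ and $r_1<|x|<r_2$ on the support of $f$.
\end{proof}

The next proposition is the core of the proof. It is a form of the simplicity of the
minimal operator; cf.~\cite[Proposition~2.2 and Remark~2.4]{BR16}.

\begin{proposition}\label{prop:key}
Let $P$ be an orthogonal projection in $L^2(\Omega)$ which commutes with $E(\cdot)$. If
$\partial_\nu u|_{\dO}=0$ for all $u\in\ran P\cap\dom A$, then $P=0$.
\end{proposition}

\begin{proof}
It suffices to show that $\cK=\ran\big(PE([0,b])\big)$ is trivial for every $b>0$. Each
$u\in\cK$ lies in $\dom A$, extends by zero to a function in $H^2(\R^n)$, and satisfies
\begin{equation}\label{eq:inv}
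 Au\in\cK,\qquad\|Au\|\leq b\|u\|,\qquad\|\nabla u\|^2\leq(Au,u)\leq b\|u\|^2.
\end{equation}
Place the origin outside $\overline\Omega$, fix $R>0$, and choose
$\chi\in C_0^\infty(\R^n)$ equal to $1$ on the ball $B_R=\{|x|<R\}$. For $s>0$ put
\[
 w_s(x)=(R/|x|)^s,\qquad a_s=\sup\big\{\|w_s\chi u\|:u\in\cK,\ \|u\|\leq1\big\}.
\]
The number $a_s$ is finite because $w_s$ is bounded on $\Omega$. Let $u\in\cK$ with
$\|u\|\leq1$. Then
\[
 \Delta(\chi u)=q\chi u-\chi Au+\big[2\nabla\chi\cdot\nabla u+(\Delta\chi)u\big].
\]
By~\eqref{eq:inv} we have $\|w_s\chi Au\|\leq ba_s$, and the norm of the bracket is at
most a constant $C'$ depending only on $\chi$ and $b$. The bracket vanishes on $B_R$, and
$w_s\leq1$ elsewhere. All the functions $\chi u$ are supported in one fixed annulus, so
Lemma~\ref{lem:carleman}, multiplied by $R^s$, yields after taking the supremum over $u$
\[
 s\,a_s\leq C\big((\|q\|_\infty+b)\,a_s+C'\big)
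\]
with $C$ and $C'$ independent of $s$. Thus $a_s\to0$ as $s\to\infty$. Since
$w_s\chi\geq1$ on $B_R\cap\Omega$, every $u\in\cK$ vanishes there. As $R$ was arbitrary,
$\cK=\{0\}$.
\end{proof}

\section{The Dirichlet-to-Neumann map\\ and the Dirichlet spectrum}

We now describe the spectrum of $A$ in terms of $M(\cdot)$, first the eigenvalues and
the continuous spectrum and then the absolutely continuous and singular continuous
parts. By the closed graph theorem $A^{-1}$ is bounded from $L^2(\Omega)$ to
$H^2(\Omega)$. Hence
\[
 G:L^2(\Omega)\to L^2(\dO),\qquad Gf=-\partial_\nu(A^{-1}f)|_{\dO},
\]
is a bounded operator, and
\begin{equation}\label{eq:G}
 \partial_\nu u|_{\dO}=-GAu,\qquad u\in\dom A.
\end{equation}

\begin{lemma}\label{lem:M}
The operator $G$ has the following properties.
\begin{enumerate}
\item For $z\in\rho(A)$ and $g\in H^{3/2}(\dO)$,
\begin{equation}\label{eq:M}
 M(z)g=M(0)g-zGG^*g-z^2G(A-z)^{-1}G^*g.
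\end{equation}
\item If an orthogonal projection $P$ commutes with $E(\cdot)$ and $PG^*g=0$ for all
$g\in H^{3/2}(\dO)$, then $P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_0$ solve~\eqref{eq:bvp} for $z=0$. Green's second identity for $A^{-1}f$ and
$u_0$ reads $(f,u_0)=(Gf,g)$ for all $f\in L^2(\Omega)$, so $u_0=G^*g$. The function
$u_0+z(A-z)^{-1}u_0$ solves~\eqref{eq:bvp}. By~\eqref{eq:G} its normal derivative is
$M(0)g-zGA(A-z)^{-1}G^*g$, which is the right-hand side of~\eqref{eq:M}.

(ii) By density $PG^*=0$, hence $GP=0$. For $u\in\ran P\cap\dom A$ we get
$\partial_\nu u|_{\dO}=-GPAu=0$, and Proposition~\ref{prop:key} applies.
\end{proof}

To $g\in H^{3/2}(\dO)$ we attach the finite measure $\mu_g=\|E(\cdot)G^*g\|^2$, which is
carried by $[1,\infty)$, and its Stieltjes transform
$F_g(z)=\int(t-z)^{-1}\,d\mu_g(t)$. Then~\eqref{eq:M} gives
\begin{equation}\label{eq:scalar}
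 (M(z)g,g)=(M(0)g,g)-z\|G^*g\|^2-z^2F_g(z).
\end{equation}

Let $\lambda\in\R$. The function $M(\cdot)$ \emph{can be continued analytically into}
$\lambda$ if there is an open disc $\cO$ centred at $\lambda$ such that, for every
$g\in H^{3/2}(\dO)$, the function $M(\cdot)g$ extends analytically from $\cO\setminus\R$
to $\cO$. We call $\lambda$ a \emph{pole} of $M(\cdot)$ if, for some such disc, all these
functions extend analytically to $\cO\setminus\{\lambda\}$ and at least one of them has a
pole at $\lambda$; see Remark~\ref{rem:pole}. In that case
$(\Res_\lambda M)g:=\Res_\lambda(M(\cdot)g)$. Strong limits are taken in $L^2(\dO)$ for
each $g\in H^{3/2}(\dO)$. As in~\cite{BR16}, $\sigma_{\rm p}(A)$ is the set of eigenvalues
and $\sigma_{\rm c}(A)=\sigma(A)\setminus\sigma_{\rm p}(A)$. The following is
\cite[Theorem~3.2]{BR16}.

\begin{theorem}\label{thm:main}
Let $A$ and $M(\cdot)$ be given by~\eqref{eq:A} and~\eqref{eq:DN}, and let
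$\lambda\in\R$. Then the limits in
\[
 \cF_\lambda=\Big\{\lim_{\eta\searrow0}\eta M(\lambda+i\eta)g:g\in H^{3/2}(\dO)\Big\}
\]
exist, and with $\tau:\ker(A-\lambda)\to L^2(\dO)$, $\tau u=\partial_\nu u|_{\dO}$, the
following statements are true.
\begin{enumerate}
\item The point $\lambda$ lies in $\rho(A)$ precisely when $M(\cdot)$ can be continued
analytically into it.
\item The point $\lambda$ lies in $\sigma_{\rm p}(A)$ precisely when
\textup{s}-$\lim_{\eta\searrow0}\eta M(\lambda+i\eta)\neq0$. In this case $\tau$ is a
bijection onto $\cF_\lambda$ if the multiplicity of $\lambda$ is finite, and onto
$\cl_\tau\cF_\lambda$ if it is infinite. Here $\cl_\tau$ is the closure in $\ran\tau$ with
respect to the norm of $L^2(\dO)$.
\item The point $\lambda$ is an isolated eigenvalue of $A$ precisely when it is a pole of
$M(\cdot)$. In this case $\tau$ is a bijection onto $\ran\Res_\lambda M$ if the
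multiplicity of $\lambda$ is finite, and onto $\cl_\tau(\ran\Res_\lambda M)$ if it is
infinite.
\item The point $\lambda$ lies in $\sigma_{\rm c}(A)$ precisely when
\textup{s}-$\lim_{\eta\searrow0}\eta M(\lambda+i\eta)=0$ and $M(\cdot)$ has no analytic
continuation into $\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By~\eqref{eq:M}, each $M(\cdot)g$ is analytic on $\rho(A)$. Conversely, let all
$M(\cdot)g$ extend analytically to a disc $\cO$ centred at $\lambda$. As $0\in\rho(A)$, we
may assume $\lambda\neq0$ and $0\notin\cO$. By~\eqref{eq:scalar}, each $F_g$ extends
analytically to $\cO$. Choose an open interval $I\ni\lambda$ with
$\overline I\subset\cO$. The Stieltjes inversion formula gives
\[
 \|E(I)G^*g\|^2=\mu_g(I)\leq\lim_{y\searrow0}\frac1{2\pi i}
 \int_I\big(F_g(x+iy)-F_g(x-iy)\big)\,dx=0.
\]
Thus $E(I)=0$ by Lemma~\ref{lem:M}~(ii), and $\lambda\in\rho(A)$.

(ii) By~\eqref{eq:G}, $\tau$ is the restriction of $-\lambda G$ to $\ker(A-\lambda)$.
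Hence $\tau$ is bounded and $\tau^*=-\lambda E(\{\lambda\})G^*$. By the spectral theorem
and dominated convergence,
\begin{equation}\label{eq:atom}
 \eta(A-\lambda-i\eta)^{-1}\to iE(\{\lambda\})\quad\text{strongly as }\eta\searrow0.
\end{equation}
Therefore~\eqref{eq:M} yields
\[
 \lim_{\eta\searrow0}\eta M(\lambda+i\eta)g=-i\lambda^2GE(\{\lambda\})G^*g=-i\tau\tau^*g,
\]
so that $\cF_\lambda=\tau D$ with $D=\tau^*H^{3/2}(\dO)$. Since $\ker\tau$ is a closed
subspace of an eigenspace, the orthogonal projection onto it commutes with $E(\cdot)$,
and Proposition~\ref{prop:key} shows that $\tau$ is injective. Consequently $\tau^*$ has
dense range, and $D$ is dense in $\ker(A-\lambda)$. It follows that
$\cl_\tau\cF_\lambda=\ran\tau$, that $\cF_\lambda=\ran\tau$ when $\ker(A-\lambda)$ has
finite dimension, and that $\cF_\lambda\neq\{0\}$ exactly when
$\ker(A-\lambda)\neq\{0\}$.

(iii) If $\lambda$ is a pole then, by~(i), it is an isolated point of $\sigma(A)$ and
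hence an isolated eigenvalue. If $\lambda$ is an isolated eigenvalue then
$(A-z)^{-1}+(z-\lambda)^{-1}E(\{\lambda\})$ extends analytically to a disc centred at
$\lambda$. By~\eqref{eq:M}, so does $M(z)g-(z-\lambda)^{-1}\tau\tau^*g$ for every $g$. In
view of~(ii), $\lambda$ is a pole, $\ran\Res_\lambda M=\cF_\lambda$, and the claims on
$\tau$ follow.

(iv) This is the combination of~(i) and~(ii).
\end{proof}

\begin{remark}\label{rem:pole}
The requirement that a pole be an isolated singularity of $M(\cdot)$ as a whole is
tacit in the definition in~\cite{BR16}. It is used in the proof of item~(iii) there and
is spelled out in \cite[Remark~3.3]{BR15}. It cannot be dropped: let
$\Omega=\{|x|<1\}\cup\{|x|>2\}$ and $q=1$, and let $g$ be the indicator function of the
inner sphere. Then $M(\cdot)g$ extends meromorphically to $\C$ and has a pole at the
lowest eigenvalue of $A$, which is embedded in $\sigma(A)=[1,\infty)$.
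\end{remark}

For the remaining two theorems we use, as does~\cite{BR16}, the classical theorems of
Fatou and de la Vall\'ee Poussin; see, e.g., \cite[Chapter~3 and Appendix~A]{T09}.

\begin{lemma}\label{lem:fatou}
Let $F$ be the Stieltjes transform of a finite Borel measure $\mu$ on $\R$. Then
$\Imag F(x+i0)=\lim_{y\searrow0}\Imag F(x+iy)$ exists and is finite Lebesgue almost
everywhere, and $\pi^{-1}\Imag F(x+i0)$ is the density of the absolutely continuous part
of $\mu$. Almost everywhere with respect to the singular part of $\mu$ one has
$\Imag F(x+i0)=+\infty$.
\end{lemma}

These facts pass from $F_g$ to $M(\cdot)$ as follows. The number
$(M(0)g,g)=\int_\Omega(|\nabla u_0|^2+q|u_0|^2)\,dx$ is real. Fix $x\in\R$, put $z=x+iy$,
and let $y\searrow0$. By~\eqref{eq:atom}, $yF_g(z)\to i\mu_g(\{x\})$, so
$(z^2-x^2)F_g(z)=(2ix-y)\,yF_g(z)$ has a real limit. Thus~\eqref{eq:scalar} gives
\begin{equation}\label{eq:limits}
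\begin{aligned}
 -\Imag(M(x+iy)g,g)&=x^2\Imag F_g(x+iy)+o(1),\\
 y\,(M(x+iy)g,g)&=-ix^2\mu_g(\{x\})+o(1).
\end{aligned}
\end{equation}
Next let $\bullet$ stand for ${\rm ac}$ or ${\rm sc}$, let $P_\bullet$ be the orthogonal
projection onto the corresponding spectral subspace of $A$, and let
$\mu_{g,\bullet}=\|E(\cdot)P_\bullet G^*g\|^2$ be the corresponding part of $\mu_g$. An open
interval $I$ misses $\sigma_\bullet(A)$ exactly when $E(I)P_\bullet=0$. Hence
Lemma~\ref{lem:M}~(ii), applied to $P=E(I)P_\bullet$, shows that
\begin{equation}\label{eq:types}
 I\cap\sigma_\bullet(A)=\emptyset\quad\Longleftrightarrow\quad
 \mu_{g,\bullet}(I)=0\ \text{ for all }g\in H^{3/2}(\dO).
\end{equation}

The \emph{essential closure} $\clac(X)$ of a Borel set $X\subset\R$ consists of those $x$
for which $(x-\eps,x+\eps)\cap X$ has positive Lebesgue measure for every $\eps>0$. We
can now prove \cite[Theorem~3.4]{BR16}.

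\begin{theorem}\label{thm:ac}
Let $A$ and $M(\cdot)$ be given by~\eqref{eq:A} and~\eqref{eq:DN}, and put
$X_g=\{x\in\R:0<-\Imag(M(x+i0)g,g)<+\infty\}$. Then
\begin{equation}\label{eq:ac}
 \sigma_{\rm ac}(A)=\overline{\bigcup_{g\in H^{3/2}(\dO)}\clac(X_g)}.
\end{equation}
Moreover, an open interval $I$ misses $\sigma_{\rm ac}(A)$ precisely when, for every
$g\in H^{3/2}(\dO)$, the limit $\Imag(M(x+i0)g,g)$ vanishes for almost all $x\in I$.
\end{theorem}

\begin{proof}
By~\eqref{eq:limits} and Lemma~\ref{lem:fatou}, the measure $\mu_{g,\rm ac}$ has the almost
everywhere finite density $-(\pi x^2)^{-1}\Imag(M(x+i0)g,g)$. So the second assertion
is~\eqref{eq:types}. It says that $I$ misses $\sigma_{\rm ac}(A)$ exactly when every
$I\cap X_g$ is a Lebesgue null set, that is, when $I$ misses every $\clac(X_g)$. Hence the
two closed sets in~\eqref{eq:ac} are missed by the same open intervals, and they are
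equal.
\end{proof}

Finally we obtain the criterion \cite[Theorem~3.5]{BR16}.

\begin{theorem}\label{thm:sc}
Let $A$ and $M(\cdot)$ be given by~\eqref{eq:A} and~\eqref{eq:DN}, and let $I$ be an open
interval. Suppose that, for every $g\in H^{3/2}(\dO)$, the set of those $x\in I$ for which
\begin{equation}\label{eq:sc}
 \lim_{y\searrow0}\Imag(M(x+iy)g,g)=-\infty\quad\text{and}\quad
 \lim_{y\searrow0}y\,(M(x+iy)g,g)=0
\end{equation}
is at most countable. Then $I\cap\sigma_{\rm sc}(A)=\emptyset$.
\end{theorem}

\begin{proof}
The measure $\mu_{g,\rm sc}$ is singular and vanishes on countable sets. Hence
$\mu_{g,\rm sc}$-almost every $x$ satisfies $x\geq1$, $\mu_g(\{x\})=0$ and, by
Lemma~\ref{lem:fatou}, $\Imag F_g(x+i0)=+\infty$. By~\eqref{eq:limits} such points
satisfy~\eqref{eq:sc}, so at most countably many of them lie in $I$. Thus
$\mu_{g,\rm sc}(I)=0$, and~\eqref{eq:types} completes the proof.
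\end{proof}

\begin{remark}
The boundedness of $\R^n\setminus\overline\Omega$ was used only through the standard facts
on traces, Green's identities, and the selfadjointness of~\eqref{eq:A}. The proofs
therefore apply to every open set for which these facts hold and
$\R^n\setminus\overline\Omega\neq\emptyset$. The other extensions indicated without proof in
\cite[Remark~3.7]{BR16} are not treated here. In particular, variable principal
coefficients would call for a less elementary substitute for Lemma~\ref{lem:carleman}.
\end{remark}

\end{document}
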